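\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\medskip\noindent{\it Proof --- \ }}{\hfill\nobreak$\Box$\par\bigbreak}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\tg}{\mathfrak t}
\newcommand{\rhob}{\bar\rho}
\newcommand{\Wb}{\overline W}
\newcommand{\Kb}{\overline K}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\mathbin{\widehat\otimes}}
\newcommand{\Bc}{B_{\rm crys}}
\newcommand{\Bdr}{B_{\rm dR}}
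\newcommand{\Dc}{D_{\rm crys}}
\newcommand{\Ddr}{D_{\rm dR}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\unr}{unr}

\begin{document}

\title[Lifting invariants and Selmer groups]{Lifting Galois invariants near a reducible point and higher rank Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Ribet's converse to Herbrand's theorem \cite{Ri} showed that classes in a Selmer group can be found by deforming a reducible Galois representation into irreducible ones. Eigenvarieties supply such deformations in characteristic zero, and they were used in \cite{BC04} and \cite{SU} to produce one non-zero class. In their book \cite{BC}, Bella\"iche and Chenevier obtained a lower bound for the number of independent classes. We give here a short proof of that bound.

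Let $E$ be an imaginary quadratic field and $\rho$ an $n$-dimensional, conjugate self-dual, automorphic representation of $G_E$ of sign $-1$. Let $\chi$ be the cyclotomic character. Under the hypotheses recalled in \S\ref{sec:setting}, $1\oplus\rho\oplus\chi$ is the Galois representation at a point $z$ of an $(n+1)$-dimensional unitary eigenvariety $X$. The pseudocharacter $T$ carried by $X$ singles out a subspace $\Ext_T(1,\rho)$ of the Selmer group $H^1_f(E,\rho)$. Let $h$ be its dimension, and $t$ that of the tangent space of $X$ at $z$. The main theorem of the book \cite[Theorem 9.1.2]{BC} is the inequality
$$t\le h\Bigl(n+\frac{h+1}2\Bigr).$$
In particular $h\ge2$ when $X$ is singular at $z$. We prove it below as Theorem \ref{main}, under the same hypotheses, except that the irreducibility of all the $\Lambda^k\rho$ is weakened to that of $\rho$. The other Selmer group theorem of the book, on the sign conjecture \cite[Theorem 8.1.2]{BC}, is recovered as Theorem \ref{sign}.

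The difficulty is to carry local conditions from the classical points of $X$ to the infinitesimal neighbourhood of $z$, where $T$ need not be the trace of a representation. In \cite{BC} this takes several theories. The weights are controlled by Sen's theory in families. Kisin's continuation of crystalline periods \cite{Ki} is extended to torsion-free modules, by flatification and descent along a blow-up. The periods are then converted into crystallinity by the deformation theory of trianguline $(\varphi,\Gamma)$-modules. The primes $l\ne p$ need a separate study of monodromy in families. Much stronger results at $p$ have since been proved for families of true representations \cite{KPX,Liu,Be,BHS}; they rest on the theory of families of $(\varphi,\Gamma)$-modules. The analogues of the inequality for ${\rm GSp}_4$ \cite{BB,MTW} use or generalize the machinery of \cite{BC}.

We replace all these tools by one statement, Theorem \ref{lift}, which is proved by summing a geometric series. Tensor the family with a \emph{fixed} Banach representation $U$, subject to a finiteness condition at the single point $z$. The theorem says that if the classical points have at least as many invariants as $z$, then the invariants at $z$ lift along every tangent vector. We apply it to three spaces $U$:
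\begin{itemize}
\item[--] a finite-dimensional one, to get the conditions at $l\ne p$;
\item[--] a Tate twist of $\C_p$, to get the weights;
\item[--] a space built from $\Bc^{\varphi=1}$, to get the crystalline periods.
\end{itemize}
Crystallinity then follows by linear algebra: an endomorphism which preserves two opposite flags is diagonalizable. All the $p$-adic Hodge theory that we quote concerns one finite-dimensional representation at a time, and is due to Tate, Fontaine, and Bloch--Kato. Since the theorem is a statement about $X$ and $T$, we take the construction of these two objects as given. We use no other result of \cite{BC}.

Several ideas are borrowed. The choice of $z$, the use of exterior powers, the list of auxiliary Selmer groups and the final count of generators are those of \cite{BC}. So is the matrix description of a pseudocharacter, which originates in \cite{MW}; we reprove the easy case that we need. Our graded ring is a quotient of the universal ring of \cite[\S1.3]{BC}, and the view of pseudocharacters as torus invariants of such a ring is developed by Wang-Erickson \cite{WE}. Banach spaces of crystalline periods already appear in \cite{Ki,Na}, and periods are interpolated by means of a finiteness theorem for cohomology in \cite{KPX}. The endomorphism preserving two flags is Fontaine's operator, used as in \cite{BHS}. The proof of Theorem \ref{lift} adapts the classical perturbation argument for semi-Fredholm operators. What seems to be new is that this argument works directly for a pseudocharacter, and that it suffices for every local condition.

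Sections 1 and 2 do not involve automorphic forms. The first attaches to $T$ a representation over a graded ring. The second proves the lifting theorem and its three applications. Section 3 recalls the arithmetic setting, and sections 4 and 5 contain the two theorems.

\section{Pseudocharacters, graded representations and tangent vectors}

\subsection{Introduction}\label{sec:hyp}
Let $L$ be a finite extension of $\Q_p$, $X$ a reduced rigid space over $L$, and $z\in X(L)$. The local ring $A=\OO_{X,z}$ is reduced, noetherian and henselian. We write $\OO=\OO(\Omega)$, where $\Omega$ is an affinoid neighbourhood of $z$ that will be shrunk finitely many times. The ideal of $z$, in $\OO$ or in $A$, is denoted by $\mm$.

Let $G$ be a profinite group and $T:G\to\OO(X)$ a continuous pseudocharacter of dimension $m$. Over an algebraically closed field of characteristic zero, a pseudocharacter is the trace of a unique semisimple representation \cite[Theorem 1]{Tay}. Thus each $x\in X$ has a semisimple representation $\rhob_x$. We assume:
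\begin{itemize}
\item[(MF)] $\rhob_z=\bigoplus_{i\in\II}\rhob_i$, where the $\rhob_i:G\to\GL_{n_i}(L)$ are absolutely irreducible and pairwise non-isomorphic.
\end{itemize}
Let $\ker T$ be the ideal of those $y$ in the group algebra such that $T(yg)=0$ for all $g\in G$. Put
$$R_\OO=\OO[G]/\ker T,\qquad R=A[G]/\ker T,\qquad \Ext_T(j,i)=\Ext^1_R(\rhob_j,\rhob_i).$$
In this section we identify the spaces $\Ext_T(j,i)$, $i\ne j$, with parts of the tangent space of a commutative ring over which $T$ is a trace.

\subsection{The matrix description}
Let $K$ be the total ring of fractions of $\OO$. It is a finite product of fields; let $\Kb$ be the product of their algebraic closures. Let $\rho_K:G\to\GL_m(\Kb)$ be the semisimple representation of trace $T$.

\begin{lemma}\label{finite}
\begin{itemize}
\item[(i)] $\rho_K$ embeds $R_\OO$ in $M_m(\Kb)$. The $\OO$-module $R_\OO$ is finite, and $G\to R_\OO$ is continuous. The formation of $R_\OO$ commutes with shrinking $\Omega$, and $R=R_\OO\otimes_\OO A$.
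\item[(ii)] $\rhob_z$ induces a surjection $R\to\prod_iM_{n_i}(L)$, whose kernel is the radical of $R$.
\end{itemize}
\end{lemma}

\begin{pf}
As $\rho_K$ is semisimple, the trace form is non-degenerate on the $\Kb$-span of $\rho_K(G)$. Hence $\ker\rho_K=\ker T$. Moreover, if $\rho_K(g_1),\dots,\rho_K(g_q)$ generate this span, the map $y\mapsto(T(yg_k))_k$ embeds $R_\OO$ in $\OO^q$. This embedding is a homeomorphism onto its image and stays injective after a flat base change. This proves (i).

The same non-degeneracy shows that $\rhob_z$ factors through $R$, and (MF) gives the surjectivity. If $y$ is in the kernel, then $T(y^k)\in\mm$ for all $k\ge1$. The formulas of Newton and Cayley--Hamilton give $y^m\in\mm R$. So the kernel is a nil ideal modulo $\mm R$, which proves (ii).
\end{pf}

In a finite algebra over a henselian local ring, orthogonal idempotents and matrix units lift modulo the radical \cite{Az}. Choose orthogonal idempotents $e_i\in R$ lifting the identities of the factors $M_{n_i}(L)$. Their sum is $1$.

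\begin{prop}\label{matrix}
After shrinking $\Omega$ and conjugating $\rho_K$, there are a non-zero-divisor $\Delta\in\OO$ and finite $\OO$-modules $A_{ij}\subset\OO[1/\Delta]$ with the following properties.
\begin{itemize}
\item[(i)] $R_\OO$ is the algebra of block matrices $\bigl(M_{n_i,n_j}(A_{ij})\bigr)_{i,j\in\II}$, and $e_i$ is the identity of the $i$-th diagonal block. This block reduces to $\rhob_i$ modulo $\mm$.
\item[(ii)] $A_{ii}=\OO$, $A_{ij}A_{jk}\subset A_{ik}$, and $A_{ij}A_{ji}\subset\mm$ if $i\ne j$.
\item[(iii)] At each point $x$ of $\Omega^\circ=\{x\in\Omega:\Delta(x)\neq0\}$, the specialization of $\rho_K$ is $\rhob_x$.
\end{itemize}
\end{prop}

\begin{pf}
Lift the matrix units of each $M_{n_i}(L)$ to matrix units $E_{kk'}$ of $e_iRe_i$, and shrink $\Omega$ so that they are defined over $\OO$. The function $T(E_{kk})$ takes integer values and equals $1$ at $z$, so we may assume that it equals $1$. The $E_{kk}$ then have rank one, and in a suitable basis the $E_{kk'}$ are elementary matrices. Multiplying by them on both sides shows that $R_\OO$ has the shape (i), with $A_{ij}\subset\Kb$ and $A_{ij}A_{jk}\subset A_{ik}$. An entry of $y\in R_\OO$ in a diagonal block has the form $T(E_{k'k}y)$. It therefore lies in $\OO$, and reduces to the corresponding entry of $\rhob_z(y)$. As $\rhob_z$ kills $e_iRe_j$ for $i\ne j$, we obtain (i) and (ii).

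Now project to one factor of $\Kb$. There, the relation $A_{ij}\ne0$ is reflexive and transitive, and it is symmetric by non-degeneracy of the trace. In each equivalence class pick an index $o$, and rescale the blocks of the basis so that $1\in A_{io}$ for all $i$ in the class. From $A_{oi}A_{io}\subset K$ we get $A_{oi}\subset K$, and then $A_{oi}A_{ij}\subset A_{oj}$ gives $A_{ij}\subset K$. Doing this on every factor, we get $R_\OO\subset M_m(K)$. For a suitable $\Delta$, the ring $\OO[1/\Delta]$ is a product of domains, over each of which $R_\OO[1/\Delta]$ is the product of the full matrix algebras attached to the classes. The specializations of $\rho_K$ on $\Omega^\circ$ are then semisimple, whence (iii).
\end{pf}

\subsection{The graded ring and the $\Ext$-groups}\label{sec:graded}
Take variables $Y_i$, $i\in\II$. Let
$$B=\bigoplus_{\alpha\in\Z^\II}B_\alpha Y^\alpha\ \subset\ \OO[1/\Delta][Y_i^{\pm1}:i\in\II]$$
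be the $\OO$-subalgebra generated by the $A_{ij}Y_i/Y_j$, $i\ne j$. Let $\nn$ be the ideal generated by these modules and by $\mm$.

The module $B_\alpha$ is a sum of products of modules $A_{ij}$. By the relations $A_{ij}A_{jk}\subset A_{ik}$, it is enough to take the products in which no index occurs both on the left and on the right. For given $\alpha$ there are finitely many of these. So $B_\alpha$ is a finite $\OO$-module, $B_0=\OO$, and the coefficient module of $Y_i/Y_j$ is $A_{ij}$.

A non-empty product of off-diagonal modules of total degree zero lies in some $A_{ij}A_{ji}\subset\mm$, as one sees by isolating one factor $A_{ij}$. Hence $B/\nn=L$. In a product having the degree of $Y_i/Y_j$, one can likewise isolate a factor $A_{ik}$. It follows that the components of $\nn/\nn^2$ in these two degrees are
\begin{equation}\label{cotangent}
\mm\Big/\Bigl(\mm^2+\sum_{i\ne j}A_{ij}A_{ji}\Bigr)\qquad\text{and}\qquad
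A_{ij}\Big/\Bigl(\mm A_{ij}+\sum_{k\ne i,j}A_{ik}A_{kj}\Bigr).
\end{equation}
We denote their duals by $\tg_0$ and $\tg_{ij}$. By flatness, shrinking $\Omega$ to $\Omega'$ replaces $B$ by $B\otimes_\OO\OO(\Omega')$, and does not change $\nn/\nn^2$.

A \emph{tangent vector} is an $L$-algebra map $\xi:B\to L[\eps]$, $\eps^2=0$, lifting $B\to B/\nn$. Equivalently it is a linear form on $\nn/\nn^2$. We regard the elements of $\tg_0$ and $\tg_{ij}$ as tangent vectors, extending them by zero in the other degrees. Note that a vector of $\tg_{ij}$ restricts on $\OO$ to evaluation at $z$.

Multiplying the $(i,j)$ block of $\rho_K$ by $Y_i/Y_j$ gives a representation
$$V:G\longrightarrow\GL_m(B),\qquad V\bmod\nn=\rhob_z .$$
Its specialization along a tangent vector $\xi$ is $V_\xi=(1+\eps c_\xi)\rhob_z$, for a continuous cocycle $c_\xi:G\to\End(\rhob_z)$. If $\xi\in\tg_0$, then $c_\xi$ is block diagonal. If $\xi\in\tg_{ij}$, it takes values in $\Hom(\rhob_j,\rhob_i)$.

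\begin{lemma}\label{ext}
For $i\ne j$, the map $\xi\mapsto[c_\xi]$ embeds $\tg_{ij}$ in $H^1(G,\Hom(\rhob_j,\rhob_i))$, and identifies it with $\Ext_T(j,i)$.
\end{lemma}

\begin{pf}
Let $M$ be an $R$-module which is an extension of $\rhob_j$ by $\rhob_i$. Over the block diagonal subalgebra, it splits in a unique way, as $e_iM\oplus e_jM$. The only other block which can act non-trivially is the $(i,j)$ block. Because of the matrix units, it acts by applying a linear form $A_{ij}\to L$ to each entry. The module axioms say exactly that this form kills $\mm A_{ij}$ and the $A_{ik}A_{kj}$, $k\ne i,j$. Thus $\Ext_T(j,i)=\tg_{ij}$. As $\mm M=0$, the extension splits over $R$ if and only if it splits over $G$.
\end{pf}

\section{Lifting invariants and periods}

\subsection{Introduction}
We keep the setting of section 1, and we fix a set $Z$ of points of $X$ such that:
\begin{itemize}
\item[(ACC)] $z$ has a basis of affinoid neighbourhoods in which $Z$ is Zariski-dense.
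\end{itemize}
Since $\Delta$ is not a zero-divisor, density persists after removing its zeros. Our aim is to deduce local properties of the cocycles $c_\xi$ from those of the $\rhob_x$, $x\in Z$.

\subsection{A formal result on invariants}
Let $H$ be a profinite group.

\begin{definition}
A \emph{graded representation} of $H$, of degrees $\alpha_1,\dots,\alpha_q\in\Z^\II$, is a homomorphism $W:H\to\GL_q(B)$ whose $(k,k')$ entry is $Y^{\alpha_k-\alpha_{k'}}$ times a continuous function $H\to B_{\alpha_k-\alpha_{k'}}$. We write $\Wb$ for its reduction modulo $\nn$, $W_\xi$ for its specialization along a tangent vector, and $W_x$ for its specialization at $x\in\Omega^\circ$, $Y_i=1$.
\end{definition}

If $H$ maps continuously to $G$, examples are $V$, the $\Lambda^kV$, and their twists by continuous characters $H\to\OO^*$.

For a continuous representation $M$ of $H$ on an $L$-Banach space, consider the bounded operator
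$$\partial:M\longrightarrow C(H,M),\qquad(\partial y)(g)=gy-y,$$
where $C$ denotes continuous functions. We say that $M$ satisfies (FIN) if $\partial$ has finite-dimensional kernel and closed image. By the open mapping theorem, this holds if $H^0(H,M)$ and $H^1(H,M)$ are finite-dimensional. It passes to a closed stable subspace $M'$, because $M'+\ker\partial$ is closed.

\begin{theorem}\label{lift}
Let $W$ be a graded representation and $U$ an $L$-Banach representation of $H$. Assume that $\Wb\otimes U$ satisfies {\rm(FIN)}, and let $r=\dim_L(\Wb\otimes U)^H$. Then, for $\Omega$ small enough:
\begin{itemize}
\item[(i)] $\dim_{k(x)}(W_x\otimes U)^H\le r$ for all $x\in\Omega^\circ$;
\item[(ii)] if equality holds for all $x\in Z\cap\Omega^\circ$, then $(W_\xi\otimes U)^H\to(\Wb\otimes U)^H$ is surjective for every tangent vector $\xi$.
\end{itemize}
\end{theorem}

\begin{pf}
Entries of non-zero degree vanish modulo $\nn$. So $\Wb$ is a direct sum of subrepresentations $\Wb_\alpha$, indexed by the degrees of $W$. The spaces $C^0=\Wb\otimes U$ and $C^1=C(H,C^0)$ decompose accordingly, and so does the operator $\bar\partial:C^0\to C^1$. Over $L$, closed subspaces of Banach spaces have closed complements \cite[\S1]{Se}. By (FIN) there are therefore bounded operators $P$ and $s$, preserving degrees, such that
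$$P\ \text{ is a projector of $C^0$ onto }\ker\bar\partial,\qquad s:C^1\to C^0,\qquad P+s\bar\partial=1 .$$

For $M,M'\in\{C^0,C^1\}$, consider the Banach $\OO$-module
$$\LL(M,M')=\bigoplus_{\alpha,\beta}B_{\alpha-\beta}\wt_L\Hom_{\rm cont}(M_\beta,M'_\alpha).$$
Elements of these modules can be composed. They can be specialized modulo $\nn$, along $\xi$, or at $x\in\Omega^\circ$, compatibly with composition. Since $C(H,B_\gamma)=B_\gamma\wt C(H,L)$, the formula $(\partial y)(g)=(W(g)\otimes g)y-y$ defines an element $\partial\in\LL(C^0,C^1)$. Its specializations are the operators $\partial$ of $\Wb\otimes U$, $W_\xi\otimes U$ and $W_x\otimes U$. Put
$$u=P+s\partial\in\LL(C^0,C^0).$$

We claim that $u$ becomes invertible when $\Omega$ is shrunk. All the components of $1-u$ vanish modulo $\nn$. Let $q$ be the rank of $W$. Each term of $(1-u)^q$ is a composite of $q$ components along a sequence of $q+1$ degrees, in which some degree $\alpha$ is repeated. The composite along this loop lies in $\OO\wt\End_{\rm cont}(C^0_\alpha)$ and vanishes at $z$. So, if $f_1,\dots,f_b$ generate $\mm$,
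$$(1-u)^q=f_1u_1+\dots+f_bu_b,\qquad u_k\in\LL(C^0,C^0).$$
After base change to the neighbourhood where all $|f_k|\le|p|^e$, with $e$ large, the right-hand side is topologically nilpotent. The series $\sum_k(1-u)^k$ then converges, which proves the claim.

Let $x\in\Omega^\circ$. The invertible operator $u_x$ agrees with $P$ on $\ker\partial_x$, so it embeds $\ker\partial_x$ in $\ker\bar\partial\otimes k(x)$. This proves (i). If equality holds at $x$, the embedding is onto, so $\partial u^{-1}P$ vanishes at $x$. Under the hypothesis of (ii), shrink $\Omega$ so that $Z$ is Zariski-dense in it. The coordinates of $\partial u^{-1}P$, in Banach bases of the spaces $\Hom_{\rm cont}$, are elements of $\OO[1/\Delta]$ which vanish on $Z\cap\Omega^\circ$. Hence $\partial u^{-1}P=0$. For $y\in\ker\bar\partial$, the vector $u_\xi^{-1}y$ is therefore invariant, and it lifts $y$.
\end{pf}

If $W_\xi=(1+\eps c)\Wb$, the conclusion of (ii) means that for each invariant $y$, the cocycle $g\mapsto c(g)y$ is a coboundary in $\Wb\otimes U$.

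\subsection{The primes $l\ne p$}
Suppose given a continuous map to $G$ from the absolute Galois group of a finite extension of $\Q_l$, $l\ne p$. Let $I$ be the inertia group, and $N_x$ the monodromy operator of $\rhob_x$. We assume:
\begin{itemize}
\item[(MIN)] $\rk N_x^k\le\rk N_z^k$ for all $x\in Z$ and $k\ge1$.
\end{itemize}

\begin{prop}\label{unram}
For every tangent vector $\xi$, the class of $c_\xi$ is trivial on $I$.
\end{prop}

\begin{pf}
By continuity of $T$, there is an open subgroup $H\subset I$ whose elements have characteristic polynomial congruent to that of the identity modulo $p^{2m}$ on $\Omega$. By Grothendieck's monodromy theorem, their eigenvalues in each $\rhob_x$ are roots of unity, hence equal to $1$. So $H$ acts on every $\rhob_x$, $x\in\Omega$, by $g\mapsto\exp(t_p(g)N_x)$, where $t_p$ is the tame character. Therefore
$$\dim\Hom_H(\rhob_z,\rhob_x)=\sum_k\dim\ker N_x^k,$$
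where $k$ runs over the sizes of the Jordan blocks of $N_z$, with multiplicity. By (MIN), this number is at least as large at $x\in Z$ as at $z$. Apply Theorem \ref{lift} to $W=V$, $U=\rhob_z^*$ and the invariant $y={\rm id}$. We find that $c_\xi$ is a coboundary on $H$. Restriction from $I$ to $H$ is injective on cohomology in characteristic zero.
\end{pf}

\subsection{Hodge--Tate and crystalline periods}\label{sec:periods}
Let $G_p=\Gal(\overline\Q_p/\Q_p)$. Hodge--Tate weights are the jumps of the Hodge filtration, so that $\chi$ has weight $-1$ and crystalline Frobenius $p^{-1}$. We use two classical facts.

\begin{itemize}
\item[(T)] The spaces $H^0(G_p,\C_p(j))$ and $H^1(G_p,\C_p(j))$ vanish for $j\ne0$. For $j=0$ they are the $\Q_p$-lines spanned by $1$ and $\log\chi$ \cite{Ta}. For $M$ de Rham, multiplication by $\log\chi$ gives isomorphisms \cite[II, 1.2.3]{Ka}
$$\gr^j\Ddr(M)\simeq H^1(G_p,M\otimes\C_p(j)),$$
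$$\Fil^j\Ddr(M)\simeq H^1(G_p,M\otimes\Fil^j\Bdr).$$
\item[(F)] For $b\ge0$, the space $\mathbb B_b=\Bc^{\varphi=1}\cap\Fil^{-b}\Bdr$ is a closed subspace of the Banach space $\mathbf t^{-b}\Bc^+$, where $\mathbf t$ is Fontaine's $2i\pi$. There is an exact sequence of Banach representations
$$0\to\Q_p\to\mathbb B_b\to\Fil^{-b}\Bdr/\Fil^0\Bdr\to0$$
(\cite[\S5.3]{Fo}, \cite[\S1.3]{CF}).
\end{itemize}
Finite-dimensional representations of $G_p$ have finite-dimensional cohomology. So (T) and (F) show that $M\otimes\C_p(j)$ and $M\otimes\mathbb B_b$ satisfy (FIN) for every crystalline $M$.

Suppose now given a continuous map $G_p\to G$. We assume:
\begin{itemize}
\item[(REF)] For $x\in Z\cup\{z\}$, the representation $\rhob_x$ is crystalline. We are given an ordering $\varphi_1(x),\dots,\varphi_m(x)$ of its Frobenius eigenvalues, and integers $\kappa_1(x)<\dots<\kappa_m(x)$, which are its Hodge--Tate weights if $x\in Z$. There are continuous characters $\eta_k:G_p\to\OO^*$ whose specialization at each such $x\in\Omega$ is crystalline, of weight $\kappa_k(z)-\kappa_k(x)$ and Frobenius $\varphi_k(z)/\varphi_k(x)$.
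\end{itemize}
In particular $\eta_k$ is trivial at $z$. Along a tangent vector $\xi$ we can write it as $1+\eps\delta_k$, where
$$\delta_k=\dot\kappa_k\log\chi+(\text{an unramified homomorphism}),\qquad\dot\kappa_k\in L.$$
Let $D=\Dc(\rhob_z)$. We call an index $k$ \emph{regular} if $\Phi_k=\varphi_1(z)\cdots\varphi_k(z)$ is a simple root of the characteristic polynomial of $\varphi$ on $\Lambda^kD$. We then choose an eigenvector $d_k\in\Lambda^kD$ for $\Phi_k$.

\begin{prop}\label{periods}
The Hodge--Tate weights of $\rhob_z$ are the $\kappa_k(z)$. Let $\xi$ be a tangent vector.
\begin{itemize}
\item[(i)] Each vector of $\gr^{\kappa_k(z)}D$ lifts to an invariant of $(V\otimes\eta_k)_\xi\otimes\C_p(\kappa_k(z))$.
\item[(ii)] If $k$ is regular, $d_k$ lifts to $\Dc\bigl((\Lambda^kV\otimes\eta_1\cdots\eta_k)_\xi\bigr)^{\varphi=\Phi_k}$.
\end{itemize}
\end{prop}

\begin{pf}
Take $W=V\otimes\eta_k$ and $U=L\otimes_{\Q_p}\C_p(\kappa_k(z))$. At the points of $Z$, the invariants form a line. By Theorem \ref{lift}(i), $\kappa_k(z)$ is a weight of $\rhob_z$. These $m$ integers are distinct, so each has multiplicity one. Theorem \ref{lift}(ii) now gives (i).

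For (ii), take $W=\Lambda^kV\otimes\eta_1\cdots\eta_k$. The representations $\Wb$ and $W_x$, $x\in Z\cap\Omega^\circ$, are crystalline. They all have the Frobenius eigenvalue $\Phi_k$, and their weights are at least $\kappa=\kappa_1(z)+\dots+\kappa_k(z)$. Let $d^*\in\Dc(\Wb^*)$ be an eigenvector for $\Phi_k^{-1}$, and choose $b\geq0$ such that $d^*\in\Fil^{-b-\kappa}$. Inside $\Wb^*\otimes\Bc=\Dc(\Wb^*)\otimes\Bc$, set
\begin{equation}\label{defU}
U=(\Wb^*\otimes\mathbb B_b)\cap(L\otimes\Bc)\,d^*.
\end{equation}
This subspace of $\Wb^*\otimes\mathbb B_b$ is stable under $G_p$. It is closed, being the common kernel of the pairings with the vectors of $\Dc(\Wb)$ orthogonal to $d^*$. Hence $\Wb\otimes U$ satisfies (FIN).

For any finite-dimensional $M$, the invariants of $M\otimes_LU$ are the tensors $d\otimes d^*$ lying in $\Fil^{-b}$, with $d\in\Dc(M)^{\varphi=\Phi_k}$. If $M$ is crystalline with weights at least $\kappa$, the condition on the filtration is automatic. So the invariants form a line for $M=\Wb$, and are non-zero for $M=W_x$, $x\in Z\cap\Omega^\circ$. We conclude by Theorem \ref{lift}.
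\end{pf}

By (T), there is a unique endomorphism $\nu$ of $D$ which preserves the Hodge filtration and satisfies
$$[c_\xi]=-\nu\log\chi\quad\text{in }H^1(G_p,\End(\rhob_z)\otimes\Bdr^+).$$
It is block diagonal if $\xi\in\tg_0$.

\begin{cor}\label{nu}
The operator $\nu$ acts on $\gr^{\kappa_k(z)}D$ by $\dot\kappa_k$. Assume moreover that all indices are regular, and let $\FF_\bullet$ be the $\varphi$-stable flag of $D$ with successive eigenvalues $\varphi_k(z)$. Then $\nu$ preserves $\FF_\bullet$, and acts on $\FF_k/\FF_{k-1}$ by $\dot\kappa_k$.
\end{cor}

\begin{pf}
An unramified homomorphism $G_p\to L$ is a coboundary in $L\otimes\widehat{\Q_p^{\rm ur}}$, hence in $L\otimes\Bdr^+$. So we may replace $\delta_k$ by $\dot\kappa_k\log\chi$ in the cohomology groups of (T).

For $d\in\gr^{\kappa_k(z)}D$, Proposition \ref{periods}(i) says that $(c_\xi+\delta_k)d$ is a coboundary. Its class is $(\dot\kappa_k-\nu)d\,\log\chi$, so $\nu d=\dot\kappa_kd$ by (T).

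Let $c_\xi$ and $\nu$ act on exterior powers as derivations. By Proposition \ref{periods}(ii), the cocycle $(c_\xi+\delta_1+\dots+\delta_k)d_k$ is a coboundary in $\Lambda^k\rhob_z\otimes\Fil^j\Bdr$ for some $j$. As before, (T) gives $\nu d_k=(\dot\kappa_1+\dots+\dot\kappa_k)d_k$. Since $d_k$ spans $\Lambda^k\FF_k$, this means that $\nu$ preserves $\FF_k$ and has trace $\dot\kappa_1+\dots+\dot\kappa_k$ on it.
\end{pf}

\section{Selmer groups and the eigenvariety}\label{sec:setting}

\subsection{Selmer groups}
From now on $E$ is an imaginary quadratic field in which $p=v\bar v$ splits, and $G=G_E$. Let $\sigma\in G_\Q$ be a complex conjugation. For a representation $M$ of $G$, let $M^\bot$ be the dual of $g\mapsto M(\sigma g\sigma)$.

The Selmer group $H^1_f(E,M)$ consists of the classes which are trivial on inertia at every $w\nmid p$, and which lie in
$$H^1_f(E_w,M)=\ker\bigl(H^1(E_w,M)\to H^1(E_w,M\otimes\Bc)\bigr)$$
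for $w=v,\bar v$. Replacing $\Bc$ by $\Bdr$ defines $H^1_g(E_w,M)$. We need three standard facts.

\begin{itemize}
\item[(S1)] $H^1_f(E,L)=0$, since the class number is finite. By Kummer theory, $H^1_f(E,\chi)=\OO_E^*\otimes L=0$.
\item[(S2)] Let $M$ be a crystalline representation of $G_p$. The dimension of $H^1_f(M)$ is $\dim M^{G_p}$ plus the number of negative weights of $M$. The quotient $H^1(M)/H^1_f(M)$ is dual to $H^1_f(M^*(1))$. If $\Dc(M^*(1))^{\varphi=1}=0$, then $H^1_g(M)=H^1_f(M)$ \cite[3.8, 3.8.4]{BK}.
\item[(S3)] The space $H^1(G_p,\chi^{-1})$ is a line. A class in $H^1(E,\chi^{-1})$ which is unramified outside $p$, and trivial at $v$ and $\bar v$, is zero. The last assertion follows by Poitou--Tate duality from the vanishing of $H^2(\OO_E[1/p],\Q_p(2))$, due to Tate and Garland (see \cite{TaK,So}).
\end{itemize}

\subsection{The representation $\rho$}
Fix embeddings of $\overline\Q$ in $\C$ and $\overline\Q_p$. Let $\rho:G\to\GL_n(L)$ be semisimple and geometric, with $\rho^\bot\simeq\rho(-1)$. Put $m=n+2$. The field $L$ is taken large enough. The standing hypotheses of \cite[\S8.1]{BC} are the following.
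\begin{itemize}
\item[(1)] $4$ does not divide $n$.
\item[(2)] At the split places, $\rho$ corresponds to $\pi|\det|^{1/2}$, up to Frobenius semisimplification. Here $\pi$ is a tempered, conjugate self-dual, cuspidal representation of $\GL_n(\mathbb A_E)$. Its archimedean exponents are distinct elements of $\frac12+\Z$ other than $\pm\frac12$, and at the non-split primes it is of one of the two kinds allowed in \cite[\S6.9.1]{BC}.
\item[(3)] $\rho$ is crystalline at $v$, with the Frobenius eigenvalues $\lambda_1,\dots,\lambda_n$ prescribed by $\pi_v|\det|^{1/2}$.
\end{itemize}
By temperedness, each $\lambda_k$ has complex absolute value $p^{-1/2}$.

We assume that $\eps(\rho,0)=-1$, and we make the two automorphic assumptions of the book. The first, AC($\pi$), says that a certain non-tempered representation $\pi^n$ of the definite unitary group ${\rm U}(m)$, built from $\pi$, is automorphic \cite[\S6.9]{BC}. The second, Rep($m$), attaches Galois representations to the automorphic representations of ${\rm U}(m)$ of regular weight, with the local properties recalled below \cite[\S6.8]{BC}.

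\subsection{The minimal eigenvariety}
Let $X$ be the minimal eigenvariety containing $\pi^n$, with one weight fixed. Let $z$ be the point defined by $\pi^n$ and the refinement $(1,\lambda_1,\dots,\lambda_n,p^{-1})$. Let $T:G\to\OO(X)$ be the continuous pseudocharacter interpolating the representations given by Rep($m$), normalized so that
$$\rhob_z=1\oplus\rho\oplus\chi.$$
These objects are constructed in \cite{Ch} and \cite[\S\S7.2--7.5, 8.2.1--8.2.2]{BC}. Let $Z$ be the set of points of regular weight in the defining set of classical points of $X$. Here is all that we use of the construction.

\begin{itemize}
\item[(X1)] $X$ is reduced and equidimensional of dimension $n+1$, and $Z$ satisfies (ACC). The weight map is given by characters $\omega_1,\dots,\omega_m:\Z_p^*\to\OO(X)^*$, one of which is constant. It is locally finite.
\item[(X2)] Over the local ring of weight space, $A$ is generated by the Hecke operators. Those at $p$ are generated by units $F_1^{\pm1},\dots,F_m^{\pm1}$. The others are polynomials in the values of $T$.
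\item[(X3)] For $x\in Z\cup\{z\}$, and with a suitable normalization, $\omega_k(x)$ is the $\kappa_k(x)$-th power map, for integers $\kappa_1(x)<\dots<\kappa_m(x)$. Put $\varphi_k(x)=p^{\kappa_k(x)}F_k(x)$. At $z$, these numbers are $1,\lambda_1,\dots,\lambda_n,p^{-1}$. For $x\in Z$, Rep($m$) says that $\rhob_x$ is crystalline at $v$, with weights $\kappa_k(x)$ and Frobenius eigenvalues $\varphi_k(x)$.
\item[(X4)] Let $x\in Z$ and $w\nmid p$. If $w$ is not split, the monodromy operator of $\rhob_x$ at $w$ is zero. If $w$ is split, it lies in the closure of the conjugacy class of that of $\pi^n_w$. This is the minimality of $X$, translated by Rep($m$).
\item[(X5)] $T\circ\tau=T$, where $\tau$ is the anti-involution of the group algebra defined by $\tau(g)=\chi(g)\,\sigma g^{-1}\sigma$.
\end{itemize}

\begin{lemma}\label{check}
\begin{itemize}
\item[(i)] {\rm(MF)} holds, {\rm(MIN)} holds at each $w\nmid p$, and {\rm(REF)} holds at $v$ and $\bar v$. At both places, $\varphi_1(z)=1$ and the index $1$ is regular.
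\item[(ii)] A tangent vector to $X$ at $z$, along which $T$ and the characters $\eta_k$ at $v$ are constant, is zero.
\end{itemize}
\end{lemma}

\begin{pf}
The $\lambda_k$ differ from $1$ and $p^{-1}$, so neither $1$ nor $\chi$ occurs in $\rho$. This gives (MF) when $\rho$ is irreducible, as it is in the main theorem. In general $\rho$ is multiplicity free, because the Galois representation attached to $\pi$ has distinct Hodge--Tate weights \cite[Theorem 3.2.3]{CH}.

At a split place, $\pi^n_w$ has the monodromy operator of $\pi_w$, extended by zero. By (2) this is $N_z$. So (X4) gives (MIN).

Let $\unr(y)$ be the unramified character sending the geometric Frobenius to $y$. Shrink $\Omega$ so that $|F_k/F_k(z)-1|<1$. By (3) and (X3), (REF) holds at $v$ with
$$\eta_k=\bigl((\omega_k/\omega_k(z))\circ\chi\bigr)\cdot\unr(F_k(z)/F_k).$$
By (X5), the restriction of $\rhob_x$ at $\bar v$ is that of $\rhob_x^*(1)$ at $v$. So (REF) holds at $\bar v$, with the data $-1-\kappa_{m+1-k}$, $(p\varphi_{m+1-k})^{-1}$ and $\eta_{m+1-k}^{-1}$. At both places the first eigenvalue at $z$ is $1$, and the others have smaller complex absolute value.

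If $\eta_k$ is constant along a tangent vector, so are $\omega_k$ and $F_k$. Thus (ii) follows from (X2).
\end{pf}

The results of sections 1 and 2 now apply. By Proposition \ref{periods}, the weights of $\rhob_z$ at $v$ are the distinct integers $\kappa_k(z)$. So there is an index $a\ge2$ with
$$\kappa_{a-1}(z)=-1,\qquad\kappa_a(z)=0,$$
and the other $\kappa_k(z)$ are the weights $\mu_1<\dots<\mu_n$ of $\rho$.

\section{The sign conjecture}

\subsection{Statement of the theorem}

\begin{theorem}[Bella\"iche--Chenevier]\label{sign}
Under {\rm(1)--(3)}, {\rm AC($\pi$)} and {\rm Rep($m$)}, the condition $\eps(\rho,0)=-1$ implies $H^1_f(E,\rho)\ne0$.
\end{theorem}

Of this section, only the next proposition is needed for the main theorem.

\subsection{Local properties of the extensions}

\begin{prop}\label{selmer}
For $i\ne j$, the classes in $\Ext_T(j,i)$ are trivial on inertia outside $p$. For $i\ne1$, we have $\Ext_T(1,i)\subset H^1_f(E,\rhob_i)$. In particular $\tg_{\chi1}=0$.
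\end{prop}

\begin{pf}
The first assertion follows from Lemma \ref{ext} and Proposition \ref{unram}. Let $\xi\in\tg_{i1}$. Apply Proposition \ref{periods}(ii) with $k=1$, at $v$ and at $\bar v$. The character $\eta_1$ is constant along $\xi$, and $d_1$ is a basis vector of the trivial summand of $\rhob_z$. So the cocycle $c_\xi d_1$, with values in $\rhob_i$, is a coboundary in $\rhob_i\otimes\Bc$. The last assertion follows from (S1).
\end{pf}

\subsection{Proof of Theorem \ref{sign}}
Suppose that $H^1_f(E,\rho)=0$. Then $\tg_{i1}=0$ for all $i\ne1$. By (\ref{cotangent}), the module $(1-e_1)Re_1$ is equal to its product with the radical of $(1-e_1)R(1-e_1)$. It is therefore zero, by Nakayama's lemma. After shrinking $\Omega$, the representation $V$ contains a character $\psi$ lifting $1$. The quotient $V'$ is a graded representation lifting $\rho\oplus\chi$.

At $v$, the representation $\rho\oplus\chi$ has neither the weight $0$ nor the Frobenius eigenvalue $1$. Apply Theorem \ref{lift}(i), with $r=0$, first to $V'\otimes\eta_a$ and $L\otimes\C_p$, then to $V'\otimes\eta_1$ and the space (\ref{defU}) for $k=1$. For $x\in Z\cap\Omega^\circ$, we find that $V'_x$ has neither the weight $\kappa_a(x)$ nor the eigenvalue $\varphi_1(x)$. Both must belong to $\psi_x$.

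The weight of a crystalline character is the valuation of its Frobenius. Applied to $\psi_x$ and to $\eta_1(x)$, this gives $\kappa_a(x)=\kappa_1(x)-\kappa_1(z)$. By (ACC), $\omega_a/\omega_1$ is constant near $z$. Since $a\ne1$ and one weight is fixed, the weight map sends a neighbourhood of $z$ into a subspace of dimension $n$. This contradicts (X1). \hfill$\Box$

\section{The tangent space of the eigenvariety and higher rank Selmer groups}

\subsection{Statement of the theorem}
We add three hypotheses on $\rho$.
\begin{itemize}
\item[(4)] $\rho$ is absolutely irreducible.
\item[(5)] The ordering $\lambda_1,\dots,\lambda_n$ which defines $z$ is \emph{regular} and \emph{non critical}. Regular means that $\lambda_1\cdots\lambda_k$ is a simple eigenvalue of $\varphi$ on $\Lambda^k\Dc(\rho)$ for all $k$. Non critical means that the associated $\varphi$-stable flag $\FF^\rho_\bullet$ satisfies $\Dc(\rho)=\FF^\rho_k\oplus\Fil^{\mu_k+1}$ for all $k$.
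\item[(6)] BK1($\rho$): $H^1_f(E,\rho(-1))=0$. BK2($\rho$): a deformation $\tilde\rho$ of $\rho$ over $L[\eps]$ is trivial if its class lies in $H^1_f(E,\End\rho)$ and $\tilde\rho^\bot(1)\simeq\tilde\rho$.
\end{itemize}

\begin{theorem}[Bella\"iche--Chenevier]\label{main}
Assume {\rm(1)--(6)}, $\eps(\rho,0)=-1$, {\rm AC($\pi$)} and {\rm Rep($m$)}. Put $t=\dim_L\mm/\mm^2$ and $h=\dim_L\Ext_T(1,\rho)$. Then
$$t\le h\Bigl(n+\frac{h+1}2\Bigr),\qquad h\le\dim_LH^1_f(E,\rho).$$
In particular, $\dim_LH^1_f(E,\rho)\ge2$ if $X$ is singular at $z$.
\end{theorem}

\subsection{Outline of the proof}
The second inequality is Proposition \ref{selmer}. For the first, we show that $\tg_0=0$, that $\dim\tg_{1\rho}\le n$ and that $\dim\tg_{1\chi}\le1$. We then count generators of $\mm$.

We now have $\II=\{1,\rho,\chi\}$. By (X5), $\tau$ acts on $R$. On the quotient $L\times M_n(L)\times L$ it exchanges the two outer factors. We choose the idempotents of Proposition \ref{matrix} so that
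\begin{equation}\label{sym}
\tau(e_1)=e_\chi,\qquad\tau(e_\rho)=e_\rho.
\end{equation}
To do so, lift $(1,0,-1)$ to $y\in R$, and replace $y$ by $(y-\tau(y))/2$. Modulo $\mm$, the characteristic polynomial of $y$ has the roots $1$, $0$ and $-1$. As $A$ is henselian, the $\tau$-stable algebra $A[y]$ is a product of three local rings. Their identities satisfy (\ref{sym}).

\subsection{Tangent vectors of degree zero}

\begin{prop}\label{degreezero}
$\tg_0=0$.
\end{prop}

\begin{pf}
Let $\xi\in\tg_0$. Then $V_\xi=\tilde1\oplus\tilde\rho\oplus\tilde\chi$ is a sum of deformations of $1$, $\rho$ and $\chi$. We use the notation of \S\ref{sec:periods} at the place $v$.

\emph{First step: $\nu$ and the $\dot\kappa_k$ vanish.} For $k<m$, the eigenvalues of $\varphi$ on $\Lambda^kD$ of complex absolute value $p^{-(k-1)/2}$ are those of the summand $\Dc(1)\otimes\Lambda^{k-1}\Dc(\rho)$. So all indices are regular by (5), and Corollary \ref{nu} applies.

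By non criticality, $\Dc(\rho)$ is the direct sum of the $n$ lines $\FF_k^\rho\cap\Fil^{\mu_k}$. List $\Dc(1)$, these $n$ lines, and $\Dc(\chi)$, in this order. Each of these lines is stable under $\nu$, which is block diagonal and preserves both filtrations. They give the successive graded pieces of $\FF_\bullet$, and their Hodge--Tate weights are $0,\mu_1,\dots,\mu_n,-1$. Computing the eigenvalues of $\nu$ on them in the two ways given by Corollary \ref{nu}, we get
$$(\dot\kappa_1,\dots,\dot\kappa_m)=(\dot\kappa_a,\ \dot\kappa_1,\dots,\dot\kappa_{a-2},\ \dot\kappa_{a+1},\dots,\dot\kappa_m,\ \dot\kappa_{a-1}).$$
This gives $\dot\kappa_1=\dots=\dot\kappa_{a-1}$, $\dot\kappa_a=\dots=\dot\kappa_m$ and $\dot\kappa_1=\dot\kappa_a$. One weight is constant, so all the $\dot\kappa_k$ are zero. As $\nu$ is diagonalizable, $\nu=0$.

\emph{Second step: $V_\xi$ is trivial.} Since $\nu=0$, the classes of $\tilde1$, $\tilde\rho$ and $\tilde\chi$ lie in $H^1_g$ at $v$. No ratio of two of the $\lambda_k$ equals $p$, so by (S2) they lie in $H^1_f$. That is, $V_\xi$ is crystalline at $v$.

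The trace of the $i$-th summand of $V_\xi$ is $g\mapsto\xi(T(e_ig))$. So (X5) and (\ref{sym}) show that $\tilde1^\bot(1)=\tilde\chi$, and that $\tilde\rho^\bot(1)$ has the same trace as $\tilde\rho$. A deformation of an absolutely irreducible representation is determined by its trace \cite[Th\'eor\`eme 1]{Ca}, so $\tilde\rho^\bot(1)\simeq\tilde\rho$. It follows that $V_\xi$ is also crystalline at $\bar v$. With Proposition \ref{unram}, we see that the three classes lie in the global Selmer groups. They vanish by (S1) and BK2($\rho$). In particular $T$ is constant along $\xi$.

\emph{Third step: the $\eta_k$ are constant.} By the first step, $\eta_1\cdots\eta_k$ specializes along $\xi$ to $\unr(1+\eps b)$ for some $b\in L$. By the second step, the $\varphi$-module of Proposition \ref{periods}(ii) is $\Lambda^kD\otimes L[\eps]$, with Frobenius $(1+\eps b)\varphi$. It contains an eigenvector $d_k+\eps d'$ for $\Phi_k$, so that
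$$(\varphi-\Phi_k)d'=-b\,\Phi_kd_k .$$
As $\Phi_k$ is a simple eigenvalue, $b=0$. This holds for all $k$. By Lemma \ref{check}(ii), $\xi$ vanishes on $\mm$, hence $\xi=0$.
\end{pf}

\subsection{The modules $A_{ij}$ and the end of the proof}
From now on we extend scalars to $A$. Thus $K$ is the total ring of fractions of $A$, and the $A_{ij}$ are finite $A$-submodules of $K$.

\begin{lemma}\label{structure}
\begin{itemize}
\item[(i)] $A_{\chi1}=A_{\chi\rho}A_{\rho1}$ and $\mm=A_{1\rho}A_{\rho1}$.
\item[(ii)] $A_{\chi\rho}=\gamma A_{\rho1}$ for some $\gamma\in K^*$.
\item[(iii)] $\tau$ acts on $e_1Re_\chi$ by a sign $\theta=\pm1$.
\end{itemize}
\end{lemma}

\begin{pf}
We have $\tg_{\chi1}=0$ and $\tg_0=0$. By (\ref{cotangent}) and Nakayama's lemma, $A_{\chi1}=A_{\chi\rho}A_{\rho1}$ and
$$\mm=A_{1\rho}A_{\rho1}+A_{\chi\rho}A_{\rho\chi}+A_{1\chi}A_{\chi1}.$$
The last term is $A_{1\chi}A_{\chi\rho}A_{\rho1}$, which lies in the first. The first two terms are equal, by (\ref{sym}) and the formula $A_{ij}A_{ji}=T(e_iRe_jR)$. This proves (i).

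The ring $A$ is reduced and of positive dimension, so $\mm K=K$. Hence $A_{1\rho}$, $A_{\rho1}$, $A_{\chi\rho}$ and $A_{\rho\chi}$ each generate $K$, and $R\otimes_AK=M_m(K)$. By the Skolem--Noether theorem, $\tau(y)=Q\,{}^ty\,Q^{-1}$ for some $Q\in\GL_m(K)$. As $\tau^2=1$, we have ${}^tQ=\theta Q$, with $\theta\in K$ and $\theta^2=1$. By (\ref{sym}), in the order $1,\rho,\chi$,
$$Q=\begin{pmatrix}0&0&\theta\gamma\\0&Q_\rho&0\\ \gamma&0&0\end{pmatrix}.$$
Now $\tau$ preserves the block $M_n(A)$, whose $A$-algebra automorphisms are inner because $A$ is local. So, after scaling $Q$, we have $Q_\rho\in\GL_n(A)$. Then ${}^tQ_\rho=\theta Q_\rho$ gives $\theta\in A$, hence $\theta=\pm1$. Finally, $\tau$ sends a column $y$ of the $(\rho,1)$ block to the row $\gamma\,{}^ty\,Q_\rho^{-1}$ of the $(\chi,\rho)$ block, and it multiplies the $(1,\chi)$ entry by $\theta$.
\end{pf}

\begin{lemma}\label{bounds}
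$\dim\tg_{1\rho}\le n$ and $\dim\tg_{1\chi}\le1$.
\end{lemma}

\begin{pf}
By Proposition \ref{selmer}, $\tg_{1\rho}$ is a space of classes in $H^1(E,\rho^*)$ which are trivial on inertia outside $p$. The representation $\rho^*$ is the conjugate of $\rho(-1)$ by $\sigma$, so $H^1_f(E,\rho^*)=0$ by BK1($\rho$). Hence $\tg_{1\rho}$ embeds in the sum, over $w=v,\bar v$, of the spaces $H^1(E_w,\rho^*)/H^1_f(E_w,\rho^*)$.

These spaces are dual to the $H^1_f(E_w,\rho(1))$. The Frobenius eigenvalues of $\rho(1)$ have complex absolute value $p^{-3/2}$, so it has no local invariants. Its weights are the $\mu_k-1$ at $v$, and the $-\mu_k-2$ at $\bar v$. By (S2),
$$\dim\tg_{1\rho}\le\#\{k:\mu_k\le0\}+\#\{k:\mu_k\ge-1\}=n,$$
since no $\mu_k$ equals $0$ or $-1$.

Let $\xi\in\tg_{1\chi}$, and let $\eps\beta(g)$ be the $(1,\chi)$ entry of $V_\xi(g)$. The class of $\xi$ is trivial on a subgroup if and only if $\beta$ is a multiple of $\chi-1$ on it. By Lemma \ref{structure}(iii),
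$$\chi(g)\,\beta(\sigma g^{-1}\sigma)=\theta\beta(g).$$
So if $\beta=b(\chi-1)$ on a decomposition group at $v$, then $\beta=-\theta b(\chi-1)$ on its conjugate at $\bar v$. In that case $\xi=0$, by (S3) and Proposition \ref{selmer}. Thus $\tg_{1\chi}$ embeds in the line $H^1(E_v,\chi^{-1})$.
\end{pf}

\begin{pf}(of Theorem \ref{main})
We apply Nakayama's lemma to the quotients (\ref{cotangent}). By Lemma \ref{structure}(i),
$$A_{\rho\chi}A_{\chi1}=A_{\rho\chi}A_{\chi\rho}A_{\rho1}\subset\mm A_{\rho1}.$$
As $\dim\tg_{\rho1}=h$ by Lemma \ref{ext}, the module $A_{\rho1}$ has $h$ generators $x_1,\dots,x_h$. By Lemma \ref{bounds}, there are elements $y_0,y_1,\dots,y_n$ such that
$$A_{1\chi}=Ay_0+A_{1\rho}A_{\rho\chi},\qquad A_{1\rho}=Ay_1+\dots+Ay_n+A_{1\chi}A_{\chi\rho}.$$
Substitute the first equality in the second. The term $A_{1\rho}A_{\rho\chi}A_{\chi\rho}$ lies in $\mm A_{1\rho}$ and can be dropped. By Lemma \ref{structure}(ii), $A_{1\rho}$ is therefore generated by $y_1,\dots,y_n$ and the $\gamma y_0x_j$. So $\mm=A_{1\rho}A_{\rho1}$ is generated by the elements
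$$y_kx_j\quad(1\le k\le n,\ 1\le j\le h),\qquad\gamma y_0x_ix_j\quad(1\le i\le j\le h).$$
Their number is $nh+h(h+1)/2$. If $X$ is singular at $z$, then $t>n+1$, which forces $h\ge2$.
\end{pf}

\subsection{Remarks and complements}

\begin{remark}
In \cite{BC}, all the $\Lambda^k\rho$ are assumed irreducible, so that the pseudocharacters $\Lambda^kT$ are residually multiplicity free. Here we take exterior powers of the representation $V$, and they are graded without any such assumption.
\end{remark}

\begin{remark}
At a split place $w\nmid p$, the argument of \cite[\S8.2.4]{BC} uses that no power of $\chi$ is a constituent of $\rho$ at $w$. This is not so when, for example, $n=2$ and $\pi_w$ is the Steinberg representation. Proposition \ref{unram} uses only the ranks of the powers of the monodromy operator, so it covers these places as well.
\end{remark}

\end{document}
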